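# Realizing the full periodic table of Floquet topological phases with a spin-1/2 kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The on-resonance spin-1/2 double-kicked rotor is known to have the symmetries of the five Altland–Zirnbauer classes that are nontrivial in one dimension. We show that it realizes every phase of these classes, and we extend the result to all dimensions. We first express the spectrum and the winding numbers of the four-band model with odd harmonics through two elementary scalar functions. We then prove that two kicks attain all of $\mathbb Z\times\mathbb Z$ in classes AIII and BDI, $2\mathbb Z\times2\mathbb Z$ in class CII, and $\mathbb Z_2\times\mathbb Z_2$ in classes D and DIII. In class CII a single lattice wavelength is enough, and with a second wavelength we give explicit parameters whose kick strengths all stay below $\pi\hbar$. In two dimensions, two kicks at this resonance cannot produce a Chern band. We prove that, in any dimension $d\ge2$, finite sequences of sinusoidal kicks realize every pair of strong invariants in all ten classes. They need only spin 1/2 and one lattice wavelength, and the symmetries hold exactly.

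## I. Introduction

At a quantum resonance, a kicked rotor is a periodically driven tight-binding model on a lattice of momentum states [1]. Spinless double-kicked rotors have topological bands and chiral edge modes [2], and a two-band spin-1/2 version has large winding numbers [3]. Later studies address detection and boundary conditions [4] and higher-order phases in two dimensions [5]. A recent experiment engineered one-dimensional spinless lattice models with a resonantly shaken rotor [6].

The broadest result on symmetry classes in this setting is that of Koyama, Fujimoto, Nakajima, and Kawaguchi [7], reviewed in Ref. [8]. They combined spin with the sublattice structure of a higher resonance and found parameters with the symmetries of classes AIII, BDI, D, DIII, and CII. They computed winding numbers numerically in finite parameter ranges, mainly in class CII, and suggested an extension to higher dimensions. However, the right symmetries do not guarantee the phases. We will see that one of their two families in class DIII never has a gap at zero quasienergy.

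In this paper, we show that the rotor realizes all the phases. In one dimension, the model of Ref. [7] attains every value of the two gap invariants in each of the five classes. In each dimension $d\ge2$, the same kinds of pulses attain every value of the strong invariants in all ten classes of the Floquet periodic table [9,10].

Our one-dimensional analysis builds on the half-period formulation of chiral drives [11]. In higher dimensions we use the Lie-algebraic approach to quantum simulation [12], which has been applied to translation-invariant systems [13] and to superlattices with even–odd controls [14]. Here the algebra has to be generated by kicks alone, and each kick must preserve particle-hole symmetry when the class requires it. Discrete-time quantum walks provide representative protocols for the symmetry classes in up to three dimensions [15]. Our result differs in covering all values of both invariants, in every dimension, with a fixed two-level atom.

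Sections II and III define the model and its symmetries. Section IV treats one dimension, and Sec. V treats higher dimensions. Section VI discusses the experimental requirements, and Sec. VII concludes. The longer derivations are in the appendices.

## II. On-resonance spin-1/2 kicked rotor

We consider noninteracting atoms at zero quasimomentum. We set $\hbar=1$ and take the lattice period to be $2\pi$, so that the momentum is $\mathbf l\in\mathbb Z^d$. Free flight for a quarter of the Talbot time is described by $\Phi=e^{-i\pi\mathbf l^2/2}$, which satisfies $\Phi^4=1$ and

$$
\Phi^{-k}e^{ix_i}\Phi^{k}=e^{ix_i}(iZ_i)^k,\qquad Z_i=(-1)^{l_i}. \tag{1}
$$

Writing $\mathbf l=2\mathbf l'+s$ with $s\in\{0,1\}^d$ gives $2^d$ sublattices, and hence $2^{d+1}$ bands including spin. Let $X_i,Y_i,Z_i$ be the Pauli matrices acting on $s_i$. In the Bloch basis, translation by one cell along axis $i$ is $z_i=e^{-i\theta_i}$. With $\phi_i=\theta_i/2$ and $R=\exp(-i\sum_i\phi_iZ_i/2)$, we have

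$$
R^\dagger e^{ix_i}R=e^{-i\phi_i}X_i,\qquad R^\dagger\Phi^{-1}e^{ix_i}\Phi R=e^{-i\phi_i}Y_i. \tag{2}
$$

For $d=1$, the double-kicked rotor of Ref. [7] is

$$
U=\Phi^{-1}e^{-iH_2}\Phi\, e^{-iH_1}=e^{-ih_2}e^{-ih_1},
$$

$$
H_j=\lambda_j^0\cos(\nu_j^0x+\alpha_j^0)+\lambda_j\cos(\nu_jx+\alpha_j)\,\mathbf n_j\cdot\boldsymbol\sigma , \tag{3}
$$

where $h_1=H_1$ and $h_2=\Phi^{-1}H_2\Phi$. The harmonics $\nu_j^0,\nu_j$ are integers, the strengths $\lambda_j^0,\lambda_j$ are real, and $\mathbf n_j$ are unit vectors. Equation (2) gives

$$
R^\dagger h_1R=u_1X^{\nu_1^0}+v_1X^{\nu_1}\mathbf n_1\cdot\boldsymbol\sigma,\qquad
R^\dagger h_2R=u_2Y^{\nu_2^0}+v_2Y^{\nu_2}\mathbf n_2\cdot\boldsymbol\sigma, \tag{4}
$$

with $u_j=\lambda_j^0\cos(\nu_j^0\phi-\alpha_j^0)$ and $v_j=\lambda_j\cos(\nu_j\phi-\alpha_j)$. We choose $\mathbf n_{1,2}$ in the $xz$ plane and put $g=\mathbf n_1\cdot\mathbf n_2$.

For $d\ge2$, we allow any finite sequence of kicks of the form

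$$
\lambda\cos(x_i+\alpha)\,\sigma_\mu,\qquad \mu\in\{0,x,y,z\}, \tag{5}
$$

separated by free flights $\Phi^k$ with $1\le k\le4$. The period is a multiple of the Talbot time. By Eq. (1), such a kick acts in the interaction picture as $\exp\xi_i^\pm(M)$, where

$$
\xi_i^\pm(M)=\sum_{\mathbf l}(\pm1)^{l_i}\,|\mathbf l+\mathbf e_i\rangle\langle\mathbf l|\otimes M-\mathrm{H.c.},\qquad M=c\,\sigma_\mu . \tag{6}
$$

The sign is set by the parity of the number of preceding quarter flights, and $c\in\mathbb C$ is set by $\lambda$ and $\alpha$. Every finite sequence of the operators $\exp\xi_i^\pm(c\sigma_\mu)$ can therefore be implemented.

## III. Symmetry properties

As in Ref. [7], we work in the interaction picture and regard a kick $e^{\xi}$ as the path $e^{t\xi}$. A drive $H(t)$, $0\le t\le1$, has time-reversal, particle-hole, or chiral symmetry if, respectively,

$$
TH(t)T^{-1}=H(1-t),\quad CH(t)C^{-1}=-H(t),\quad \Gamma H(t)\Gamma^{-1}=-H(1-t). \tag{7}
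$$

For Eq. (3), the symmetric ordering is $h_1/2,\ h_2,\ h_1/2$.

We use the following classification [9,10]. A symmetric drive with gaps at quasienergies $0$ and $\pi$ has strong invariants $(w_0,w_\pi)\in G\times G$, where $G$ is the group of the static periodic table for the same class and dimension. These invariants count the protected boundary modes in the two gaps. They add under direct sums and are constant under symmetric deformations that keep both gaps open.

Table I lists the parameter sets of Ref. [7] that we use. Here $K$ is complex conjugation in the momentum basis.

**Table I.** Symmetry classes of Eq. (3). The harmonics $\nu_{1,2}^0$ are odd in every row.

| Class | $\nu_1,\nu_2$ | $(\alpha_1^0,\alpha_1,\alpha_2^0,\alpha_2)$ | Symmetries |
|---|---|---|---|
| AIII | odd, odd | generic | $\Gamma=Z$ |
| BDI | odd, odd | $(0,0,\frac\pi2,\frac\pi2)$ | $T=K,\ C=ZK$ |
| CII | odd, odd | $(0,\frac\pi2,\frac\pi2,0)$ | $T=\sigma_yK,\ C=Z\sigma_yK$ |
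| D | odd, even | $(0,0,\frac\pi2,\frac\pi2)$ | $C=ZK$ |
| DIII | even, even | $(0,\frac\pi2,\frac\pi2,\frac\pi2)$ | $T=\sigma_yK,\ C=ZK$ |

Reference [7] lists a second family in class DIII, with $\lambda_{1,2}^0=0$, odd $\nu_1$, even $\nu_2$, $\alpha_1=0$, and $\alpha_2=\pi/2$. In that family $v_1=v_2=0$ at $\phi=\pi/2$. Thus $U=1$ there, and the gap at zero is closed for all strengths.

For $d\ge2$ we use the operators in Table II. The generator (6) commutes with $C$ exactly when $M$ belongs to the real algebra $\mathbb K$ shown there. The quaternions $\mathbb H$ are the real span of $1,i\sigma_x,i\sigma_y,i\sigma_z$. We call a kick *allowed* if $M=c\sigma_\mu\in\mathbb K$. These matrices span $\mathbb K$, and conjugation by $T$ or $\Gamma$ maps allowed kicks to allowed kicks.

**Table II.** Symmetry operators for $d\ge2$.

| $C$ | $\mathbb K$ | Class and additional symmetry |
|---|---|---|
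| none | $M_2(\mathbb C)$ | A; AIII: $\Gamma=\sigma_z$; AI: $T=K$; AII: $T=i\sigma_yK$ |
| $K$ | $M_2(\mathbb R)$ | D; BDI: $T=\sigma_zK$; DIII: $T=i\sigma_yK$ |
| $i\sigma_yK$ | $\mathbb H$ | C; CI: $T=K$; CII: $T=Z_1i\sigma_yK$ |

## IV. Topological phases in one dimension

We now show that Eq. (3) realizes every pair $(w_0,w_\pi)$ in each class of Table I. The constructions use special values such as $g=0$ or $g=1$. Since both gaps are open, each phase persists in a neighborhood of the stated parameters. In particular, it persists for nonzero strengths and $0<|g|<1$, the generic setting of Ref. [7].

### A. Exact spectrum and winding numbers

Let all four harmonics be odd, with arbitrary strengths, phases, and $g$. Define the $\pi$-periodic functions

$$
f_\pm(\phi)=\cos u_1\cos v_2\pm\cos v_1\cos u_2+i\,(\sin u_1\sin u_2\pm g\sin v_1\sin v_2). \tag{8}
$$

We show in Appendix A that the quasienergies $\pm E_1,\pm E_2$ are determined by

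$$
(1\pm\cos E_1)(1\pm\cos E_2)=|f_\pm|^2 . \tag{9}
$$

The gap at $0$ therefore closes exactly at the zeros of $f_-$, and the gap at $\pi$ closes exactly at the zeros of $f_+$. When both gaps are open, the winding numbers in the convention of Ref. [7] are

$$
w_0=1-W[f_-],\qquad w_\pi=W[f_+]. \tag{10}
$$

Here $2\pi W[f]$ is the change of $\arg f$ as $\phi$ increases by $\pi$.

If the zeros of $\operatorname{Im}f$ are simple, counting crossings of the real axis gives

$$
W[f]=\frac12\sum_{\operatorname{Im}f=0}\operatorname{sgn}\big(\operatorname{Re}f\;\partial_\phi\operatorname{Im}f\big), \tag{11}
$$

where the sum runs over one period. For $g=0$ the crossings lie at $u_1\in\pi\mathbb Z$ or $u_2\in\pi\mathbb Z$. The spin-independent lattices then fix their positions, while the spin-dependent lattices control the signs in Eq. (11).

### B. Class CII

Take $g=0$, an odd integer $p\ge1$, and a sign $\eta=\pm1$, and set

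$$
u_1=\tfrac\pi2\cos p\phi,\quad u_2=\eta\tfrac\pi2\sin p\phi,\quad v_1=\lambda_1\sin\phi,\quad v_2=\lambda_2\cos\phi . \tag{12}
$$

There are two sets of crossings, each labeled by an integer $r$ with $|r|\le(p-1)/2$.

- At $\phi=r\pi/p$, we have $\operatorname{Re}f_\pm=\pm\cos v_1$, and the slope of $\operatorname{Im}f_\pm$ has sign $\eta$.
- At $\phi=\pi/2+r\pi/p$, we have $\operatorname{Re}f_\pm=\cos v_2$, and the slope has sign $-\eta$.

Let $N_j$ be the number of values of $r$ with $\cos[\lambda_j\sin(r\pi/p)]<0$. If none of these cosines vanishes, both gaps are open. Equation (11) then gives $W[f_\pm]=\frac\eta2[\pm(p-2N_1)-(p-2N_2)]$, that is,

$$
w_0=1+\eta\,(p-N_1-N_2),\qquad w_\pi=\eta\,(N_2-N_1). \tag{13}
$$

The nonzero values of $|\sin(r\pi/p)|$ are $\cos(q\pi/2p)$ with $q=1,3,\dots,p-2$, and each occurs twice. For an even integer $N$ with $0\le N<2p/3$, the strength $\lambda=\frac\pi2\sec(N\pi/2p)$ is below $\pi$. It makes $\cos[\lambda\cos(q\pi/2p)]$ negative for $q<N$ and positive for $q>N$, so it gives exactly the count $N$.

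Given any $(w_0,w_\pi)\in2\mathbb Z\times2\mathbb Z$, we therefore choose

$$
\eta=\operatorname{sgn}(w_0-1),\qquad p=|w_0-1|+3|w_\pi|,
$$

$$
N_{1,2}=\frac{3|w_\pi|\mp\eta w_\pi}{2},\qquad \lambda_j=\frac\pi2\sec\frac{N_j\pi}{2p}. \tag{14}
$$

Then $p$ is odd. Each $N_j$ equals $|w_\pi|$ or $2|w_\pi|$, so it is even and smaller than $2p/3$. Equation (13) returns the prescribed pair. Every phase of class CII is thus realized with all four strengths below $\pi$.

The higher harmonic is not essential. We prove in Appendix B that every even pair also occurs for $\nu_{1,2}^0=\nu_{1,2}=1$, which is the case studied numerically in Ref. [7].

### C. Classes BDI and AIII

Let all harmonics equal 1 and take $\mathbf n_1=\mathbf n_2$. The BDI model splits into two spinless rotors of the type studied in Ref. [2], with

$$
R^\dagger h_1R=k_1\cos\phi\,X,\qquad R^\dagger h_2R=k_2\sin\phi\,Y,\qquad k_j=\lambda_j^0\pm\lambda_j .
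$$

The strengths of the two copies are independent. For any integers $m$ and $n$, Appendix A shows that a single copy is gapped and has

$$
(k_1,k_2)=\big((m+\tfrac12)\pi,\tfrac\pi2\big):\qquad (w_0,w_\pi)=\big(1+\lfloor m/2\rfloor,\ -\lceil m/2\rceil\big), \tag{15}
$$

$$
(k_1,k_2)=\big(\tfrac\pi2,(n+\tfrac12)\pi\big):\qquad (w_0,w_\pi)=\big(1+\lfloor n/2\rfloor,\ \lceil n/2\rceil\big). \tag{16}
$$

We use Eq. (15) for one spin state and Eq. (16) for the other, which means

$$
(\lambda_1^0,\lambda_1,\lambda_2^0,\lambda_2)=\tfrac\pi2\,(m+1,\ m,\ n+1,\ -n). \tag{17}
$$

Given any $(w_0,w_\pi)\in\mathbb Z\times\mathbb Z$, set $n=w_0+w_\pi-2$ and $m=2\lceil n/2\rceil-2w_\pi$. The sum of Eqs. (15) and (16) is then the prescribed pair. A small generic change of the phases $\alpha$ breaks $T$ and $C$ but preserves $\Gamma$ and the gaps, so the same pairs occur in class AIII.

### D. Classes D and DIII

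We use two standard facts [16]. The class D index of a BDI system is its winding number modulo 2. The DIII index of two class D copies exchanged by $T$ is the index of one copy. Both statements count end modes and apply to each gap separately.

For $m=-1,0,1,2$, Eq. (15) gives

$$
(w_0,w_\pi)=(0,0),\ (1,0),\ (1,-1),\ (2,-1), \tag{18}
$$

which exhausts $\mathbb Z_2\times\mathbb Z_2$.

For class D, start from the BDI model with $\lambda_2=0$ and $\lambda_2^0=\pi/2$. Give one spin state $m=-1$ and the other any value in Eq. (18). Now turn on a weak $\lambda_2$ with $\nu_2=2$. This preserves $C$ and both gaps, so all four phases occur.

For class DIII, start from $\lambda_{1,2}=0$, $\lambda_1^0=(m+\frac12)\pi$, and $\lambda_2^0=\pi/2$. The two $\sigma_z$ eigenstates carry identical copies of Eq. (15), exchanged by $T$. Weak spin-dependent kicks with $\nu_1=\nu_2=2$ preserve $T$, $C$, and the gaps. Again all four phases occur.

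## V. Topological phases in higher dimensions

### A. Obstruction for two kicks

In two dimensions, consider two kicks $V_j^0(\mathbf x)+V_j(\mathbf x)\,\mathbf n_j\cdot\boldsymbol\sigma$ with arbitrary smooth periodic profiles, timed as in Eq. (3). We show that every isolated group of bands has zero Chern number.

By Eq. (2), $R^\dagger h_1R$ is a real combination of products of the $X_i$ and $\mathbf n_1\cdot\boldsymbol\sigma$. The same holds for $R^\dagger h_2R$ with the $Y_i$ and $\mathbf n_2\cdot\boldsymbol\sigma$. In a suitable constant basis, all these matrices are real and symmetric, while the $Z_i$ are antisymmetric.

It follows that $R^\dagger e^{-ih_1/2}e^{-ih_2}e^{-ih_1/2}R$ is a symmetric unitary matrix. Its spectral projectors $P$ are real and have no Berry curvature. Undoing the rotation $R$ adds terms proportional to $\operatorname{Tr}(PZ_i)=0$ to the Berry connection, so the Chern numbers vanish. The class A phases with $w_0\ne w_\pi$ thus need more than two kicks at this resonance.

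### B. Realization of an arbitrary drive

Fix $d\ge2$ and a class in Table II. Let $H(\boldsymbol\theta,t)$ be any traceless drive on the $2^{d+1}$ bands that obeys the symmetries of the class and has both gaps open. We assume that it is continuous in $\boldsymbol\theta$ and piecewise constant in $t$. We show that some finite sequence of the kicks (5) has exactly these symmetries and lies in the same phase as $H$.

Let $\mathfrak L$ be the real Lie algebra generated by the allowed operators (6). The main step, proved in Appendix C, is the following statement.

> $\mathfrak L$ contains every traceless anti-Hermitian trigonometric polynomial in $\boldsymbol\theta$ that commutes with $C$. If the class has no $C$, the last condition is absent.

Consider the set of bounded generators $\xi$ for which the path $e^{t\xi}$ can be approximated by sequences of allowed kicks, uniformly in $\boldsymbol\theta$ and on bounded time intervals. This set is closed under real multiples and uniform limits. It is also closed under sums and commutators, because [12]

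$$
e^{t(\xi+\zeta)}=\lim_{k\to\infty}\big(e^{t\xi/k}e^{t\zeta/k}\big)^k,\qquad
e^{t[\xi,\zeta]}=\lim_{k\to\infty}\big(e^{\epsilon\xi}e^{\epsilon\zeta}e^{-\epsilon\xi}e^{-\epsilon\zeta}\big)^k, \tag{19}
$$

with $\epsilon=\sqrt{t/k}$. The excursion within each step tends to zero, so these formulas approximate the whole path. The set therefore contains the closure of $\mathfrak L$. By Fejér's theorem, it contains each value of $-iH(\cdot,t)$.

Let $U(t)$ be the evolution generated by $H$. For any $\delta>0$, we have found a sequence of allowed kicks whose evolution $V(t)$, suitably parametrized, satisfies $\|V(t)-U(t)\|<\delta$. For small $\delta$, the paths

$$
U_\gamma(t)=U(t)\exp\big\{\gamma\log[U(t)^\dagger V(t)]\big\},\qquad 0\le\gamma\le1, \tag{20}
$$

connect $U$ to $V$. They commute with $C$ when it is present, and they stay within $O(\delta)$ of $U$. Both gaps remain open for small $\delta$, which settles classes A, D, and C.

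In the other seven classes, let $\Theta=T$, or $\Theta=\Gamma$ for class AIII. We apply the construction only for $0\le t\le1/2$ and define the second half by

$$
U_\gamma(1-t)=\Theta U_\gamma(t)\Theta^{-1}U_\gamma(1),\qquad
U_\gamma(1)=\Theta U_\gamma(\tfrac12)^{-1}\Theta^{-1}U_\gamma(\tfrac12). \tag{21}
$$

This is the integrated form of Eq. (7). Since $\Theta$ commutes with $C$, all symmetries hold for every $\gamma$. The full-period operator stays within $O(\delta)$ of $U(1)$, so the gaps remain open.

At $\gamma=1$, the second half consists of the same kicks in reverse order with $\xi\to-\Theta\xi\Theta^{-1}$. These are again allowed kicks, which completes the proof. The approximation affects only the quasienergy dispersion and the eigenstates. The symmetries and the invariants are exact.

### C. All strong invariants

It remains to fit every pair $(w_0,w_\pi)$ into $2^{d+1}$ bands. When $G\ne0$, a generator of $G$ is represented by the lattice Dirac Hamiltonian [17]

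$$
H_{\rm D}=\sum_i\gamma_i\sin\theta_i+\Big(d-1-\sum_i\cos\theta_i\Big)\gamma_0 . \tag{22}
$$

The $\gamma$ matrices and the symmetry operators form an irreducible module of a Clifford algebra. In the real classes, this algebra has $d+3$ generators if there is one antiunitary symmetry and $d+4$ if there are two. In the complex classes it has at most $d+2$ generators.

With $m$ generators, the number of bands $N_{\rm D}$ is a power of two and is at most $2^{\lfloor m/2\rfloor}$. This gives $N_{\rm D}\le2^d$ for all $d\ge3$, and also for the nontrivial classes A, D, C, and AII in $d=2$. The remaining case, class DIII in $d=2$, is the four-band helical $p$-wave model and obeys the same bound.

Replacing $\theta_1$ by $k\theta_1$ multiplies an integer invariant by $k$, and the constant matrix $\gamma_0$ is trivial. After flattening the spectrum, we thus obtain for each $w\in G$ a traceless symmetric Hamiltonian $Q_w$ with $Q_w^2=1$, invariant $w$, and $N_{\rm D}$ bands.

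The static drive $e^{-i\pi Q_w/2}$ has invariants $(w,0)$. The three-step symmetric drive

$$
e^{-i\pi\gamma_0/2}\,e^{-i\pi Q_{w'}/2}\,e^{-i\pi\gamma_0/2}=-\gamma_0\,e^{-i\pi Q_{w'}/2}\,\gamma_0 \tag{23}
$$

has invariants $(0,\pm w')$, with a sign fixed by convention. Indeed, its outer steps act within each cell, so Eq. (23) also holds in the presence of a boundary. They shift all quasienergies, including those of boundary modes, by $\pi$.

The direct sum of the two drives realizes any pair with $2N_{\rm D}\le2^{d+1}$ bands. We fill the remaining bands with copies of the trivial drive $e^{-i\pi\gamma_0/2}$. For a given class and size, with $\operatorname{Tr}\Gamma=0$ in the chiral classes, the symmetry operators are unique up to a constant change of basis and phases [9]. We can therefore bring them to the form in Table II. Section V B then gives a kick sequence for every element of $G\times G$, in all ten classes and all $d\ge2$.

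## VI. Experimental requirements

The one-dimensional constructions use the pulse sequence of Ref. [7]. Classes AIII, BDI, and CII need only the first harmonic, and classes D and DIII need the first two. The alternative in Eq. (14) uses weaker kicks, at the cost of a spin-independent lattice whose period is shorter by the factor $p$. For $d\ge2$, one standing-wave direction per axis is enough. The spin axis of each kick can be selected by the rotations described in Ref. [7].

Our results assume ideal resonance and instantaneous kicks, so the limits set by the quasimomentum spread [4,7] still apply. We have not optimized the sizes of the gaps. Two of the arguments prove existence without a resource estimate: Appendix B does not bound $\lambda_1$, and Sec. V does not bound the number of kicks.

## VII. Conclusion

We have reduced the spectrum and winding numbers of the chiral spin-1/2 double-kicked rotor to the two scalar functions (8). Two kicks realize every one-dimensional Floquet phase in classes AIII, BDI, D, DIII, and CII. In higher dimensions, finite sequences of sinusoidal kicks realize every strong phase in all ten classes with exact symmetries. A resonantly kicked two-level atom therefore covers the entire Floquet periodic table. The smallest number of kicks needed for a given phase in $d\ge2$ remains an open question.

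## Appendix A: Derivation of Eqs. (9), (10), (15), and (16)

Following Ref. [11], let $F=e^{-ih_2/2}e^{-ih_1/2}$, with sublattice blocks $F_{st}$. The Floquet operators in the two symmetric time frames are $U_1=ZF^\dagger ZF$ and $U_2=FZF^\dagger Z$.

By unitarity, the upper off-diagonal blocks of $(U_j^\dagger-U_j)/2i$ are

$$
q_1=2iF_{00}^\dagger F_{01},\qquad q_2=2iF_{01}F_{11}^\dagger .
$$

Reference [7] defines $w_j=-W[\det q_j]$ and $w_{0,\pi}=(w_1\pm w_2)/2$. Since $\det F=1$, we have $\det F_{11}=(\det F_{00})^*$, and hence

$$
w_0=-W[\det F_{01}],\qquad w_\pi=W[\det F_{00}]. \tag{A1}
$$

Moreover, $U_1\pm1=ZF^\dagger(ZF\pm FZ)$. For four bands this gives

$$
|\det(U_1+1)|=16|\det F_{00}|^2,\qquad |\det(U_1-1)|=16|\det F_{01}|^2 . \tag{A2}
$$

Let $c_j$ and $s_j$ be the cosine and sine of the spin matrix $(u_j+v_j\mathbf n_j\cdot\boldsymbol\sigma)/2$. Equation (4) gives $R^\dagger FR=(c_2-iYs_2)(c_1-iXs_1)$, so

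$$
F_{00}=c_2c_1+is_2s_1,\qquad F_{01}=-e^{-i\phi}(s_2c_1+ic_2s_1). \tag{A3}
$$

For $2\times2$ matrices, $\det(A+B)=\det A+\det B+\operatorname{Tr}[\operatorname{adj}(A)B]$. In the eigenbasis of $\mathbf n_j\cdot\boldsymbol\sigma$ we find

$$
\det c_j=\tfrac12(\cos v_j+\cos u_j),\qquad \det s_j=\tfrac12(\cos v_j-\cos u_j),
$$

$$
s_j\operatorname{adj}c_j=\tfrac12(\sin u_j+\sin v_j\,\mathbf n_j\cdot\boldsymbol\sigma),\qquad
c_j\operatorname{adj}s_j=\tfrac12(\sin u_j-\sin v_j\,\mathbf n_j\cdot\boldsymbol\sigma).
$$

Substituting into Eq. (A3) yields

$$
\det F_{00}=\tfrac12f_+,\qquad \det F_{01}=\tfrac12e^{-2i\phi}f_- . \tag{A4}
$$

Equations (A1), (A2), and (A4) imply Eqs. (9) and (10).

For a spinless copy, Eqs. (A1) and (A3) hold with scalars $c_j=\cos\chi_j$ and $s_j=\sin\chi_j$, where $\chi_1=\frac{k_1}2\cos\phi$ and $\chi_2=\frac{k_2}2\sin\phi$. Put $b=s_2c_1+ic_2s_1$, so that $w_0=\frac12-W[b]$.

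In Eq. (15), $c_2$ and $s_2$ are positive for $0<\phi<\pi$. Hence $F_{00}$ and $b$ are nonzero and lie in the same quadrant as $e^{i\chi_1}$. The angle $\chi_1$ decreases from $(m+\frac12)\pi/2$ to its negative. At both ends, $F_{00}$ is real and $b$ is imaginary, and neither vanishes. Therefore $\arg F_{00}$ runs from $\pi\lceil m/2\rceil$ to its negative, and $\arg b$ runs from $\pi(\lfloor m/2\rfloor+\frac12)$ to its negative. This proves Eq. (15).

In Eq. (16), $c_1$ and $s_1$ are positive for $|\phi|<\pi/2$. Now $F_{00}$ follows the quadrant of $e^{i\chi_2}$ and $b$ follows that of $ie^{-i\chi_2}$, while $\chi_2$ runs from $-(n+\frac12)\pi/2$ to its negative. The same endpoint argument gives $W[F_{00}]=\lceil n/2\rceil$ and $W[b]=-\lfloor n/2\rfloor-\frac12$.

## Appendix B: Class CII with a single wavelength

Choose a sign $\eta$, an integer $k\ge0$, and an even integer $j$. Put $L=k+|j|$ and $\kappa=1/(L+1)$. With $g=0$ and $L<\rho<L+1$, set

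$$
u_1=\pi\rho\cos\phi,\quad u_2=\eta\kappa\sin\phi,\quad v_1=\lambda_1\sin\phi,\quad v_2=\cos\phi .
$$

On $[0,\pi)$, the zeros of $\operatorname{Im}f_\pm$ are $\phi=0$ and the points $\cos\phi=m/\rho$ with $|m|\le L$. At $\phi=0$, the slope has sign $\eta(-1)^L$ and the real part has sign $\pm$. At the $m$th point, the slope has sign $-\eta(-1)^m$.

Write $y_m=\sqrt{1-m^2/\rho^2}$ and $x_m=(-1)^m\cos(\lambda_1y_m)$. The point $m=0$ contributes $-\eta/2$ to Eq. (11), and the points $\pm m$ contribute equally. Hence

$$
W[f_\pm]=\frac\eta2\Big\{\pm(-1)^L-1-2\sum_{m=1}^L\operatorname{sgn}\Big[\cos\frac m\rho\pm x_m\cos(\kappa y_m)\Big]\Big\}. \tag{B1}
$$

Because $\kappa y_m<m/\rho<1$, we have $0<\cos(m/\rho)<\cos(\kappa y_m)$. The $m$th sign is therefore $+1$ when $x_m$ is near $0$, and it is $\pm\operatorname{sgn}x_m$ when $|x_m|$ is near $1$.

We can choose $\rho$ so that $y_1,\dots,y_L$ are linearly independent over $\mathbb Q$. To see this, take a nontrivial rational combination of the functions $\sqrt{\rho^2-m^2}$, and let $m_*$ be the largest index present. The combination is analytic for $\rho>m_*$, and its derivative diverges as $\rho\to m_*$. It is thus not identically zero and has at most countably many zeros. Only countably many values of $\rho$ are excluded in total.

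By Kronecker's theorem [18], the line $\lambda_1(y_1,\dots,y_L)$ is then dense in the torus $(\mathbb R/2\pi\mathbb Z)^L$. We choose $\lambda_1$ so that $k$ of the $x_m$ are near $0$ and the other $|j|$ are near $\operatorname{sgn}j$. The real part of $f_\pm$ is nonzero at every crossing, so both gaps are open. The sum in Eq. (B1) equals $k\pm j$, and Eq. (10) becomes

$$
w_0-w_\pi=1+\eta(2k+1),\qquad w_\pi=-\eta\big(2\lceil k/2\rceil+j\big). \tag{B2}
$$

For any even pair $(w_0,w_\pi)$, the first equation determines $\eta$ and $k$, and the second determines an even $j$.

## Appendix C: Lie algebra generated by the kicks

Let $\mathcal R=\mathbb K[z_1^{\pm1},\dots,z_d^{\pm1}]$, with $z_i^\dagger=z_i^{-1}$. A trigonometric polynomial commutes with $C$ exactly when all its sublattice blocks lie in $\mathcal R$. For $s\ne t$ and $r\in\mathcal R$, define

$$
E_{st}(r)=|s\rangle\langle t|\,r-|t\rangle\langle s|\,r^\dagger .
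$$

For distinct $s,t,u$, direct multiplication gives

$$
[E_{st}(r),E_{tu}(r')]=E_{su}(rr'). \tag{C1}
$$

Let $\tau_i=|1\rangle\langle0|$ act on $s_i$. For every $M\in\mathbb K$, the sum and difference of $\xi_i^\pm(M)$ show that $\mathfrak L$ contains

$$
B_i(M)=\tau_iM-\mathrm{H.c.},\qquad B_i'(M)=z_i\tau_i^\dagger M-\mathrm{H.c.}
$$

*Step 1: Selecting a bond.* Let $J=i\sigma_y$, and let $I\in\mathbb K$ be a unitary matrix that anticommutes with $J$. Then

$$
[B_i(1),B_i(J)]=-2Z_iJ,\qquad [B_i(I),B_i(JI)]=2J .
$$

If $\xi\in\mathfrak L$ commutes with $Z_j$ and anticommutes with $J$, then

$$
[J,[Z_jJ,\xi]]=-4Z_j\xi . \tag{C2}
$$

We may thus multiply such an element by the projectors $(1\pm Z_j)/2$ without leaving $\mathfrak L$. Apply this to $B_i(M)$ and $B_i'(M)$ for all $j\ne i$. For every edge $t=s+\mathbf e_i$ of the cube $\{0,1\}^d$ and every $M\in\mathbb K$ anticommuting with $J$, we obtain $E_{ts}(M)\in\mathfrak L$ and $E_{st}(z_iM)\in\mathfrak L$.

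*Step 2: Bonds with coefficient 1.* If $\mathbb K=\mathbb H$, Step 1 also applies with $J=i\sigma_x$ and gives $E_{ts}(i\sigma_y)$ on every edge. Then $[Z_i\,i\sigma_y,E_{ts}(i\sigma_y)]=2E_{ts}(1)$.

Otherwise $\sigma_x\in\mathbb K$. For $i\ne j$, Eq. (C2) gives $Z_iB_j(\sigma_x)\in\mathfrak L$, and

$$
[B_i(1),Z_iB_j(\sigma_x)]=2X_iB_j(\sigma_x).
$$

The sum and difference of $X_iB_j(\sigma_x)$ and $X_jB_i(\sigma_x)$ are

$$
2(\tau_i\tau_j-\mathrm{H.c.})\sigma_x,\qquad 2(\tau_i^\dagger\tau_j-\mathrm{H.c.})\sigma_x .
$$

Applying Eq. (C2) along the remaining axes isolates $E_{su}(\sigma_x)$ for every face diagonal $\{s,u\}$. Any edge $\{s,t\}$ forms a triangle with a face diagonal $\{s,u\}$ and an edge $\{u,t\}$. Therefore $[E_{su}(\sigma_x),E_{ut}(\sigma_x)]=E_{st}(1)$ belongs to $\mathfrak L$.

*Step 3: All off-diagonal blocks.* Let $\mathcal R_{st}=\{r:E_{st}(r)\in\mathfrak L\}$. Using Eq. (C1) along shortest paths in the cube gives $1\in\mathcal R_{st}$ for all $s\ne t$. Multiplication by these elements lets us change either index. Since there are at least three sublattices, all $\mathcal R_{st}$ coincide.

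By Eq. (C1), their common value is a real subalgebra of $\mathcal R$. It is closed under $\dagger$ because $E_{ts}(r^\dagger)=-E_{st}(r)$. By Step 1, it contains $M$ and $z_iM$ for all $M\in\mathbb K$ anticommuting with $i\sigma_y$. These matrices generate $\mathbb K$ in all three cases, so $\mathcal R_{st}=\mathcal R$.

*Step 4: Diagonal blocks.* We have

$$
[E_{st}(r),E_{st}(r')]=-|s\rangle\langle s|\,(rr'^\dagger-r'r^\dagger)-|t\rangle\langle t|\,(r^\dagger r'-r'^\dagger r). \tag{C3}
$$

Taking $r'=1$ shows that $(|s\rangle\langle s|-|t\rangle\langle t|)\,r\in\mathfrak L$ for every anti-Hermitian $r$. Modulo $\mathfrak L$, any traceless anti-Hermitian block-diagonal operator thus reduces to $|s\rangle\langle s|\,x$, where $x=-x^\dagger$ has zero spin trace. The same reduction applied to Eq. (C3) shows that

$$
|s\rangle\langle s|\,\big([r,r'^\dagger]+[r^\dagger,r']\big)\in\mathfrak L .
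$$

In each of $M_2(\mathbb C)$, $M_2(\mathbb R)$, and $\mathbb H$, the traceless elements are sums of commutators. Treating each Fourier coefficient separately, we can write $x=\sum_a[r_a,r_a'^\dagger]$. Then

$$
2x=x-x^\dagger=\sum_a\big([r_a,r_a'^\dagger]+[r_a^\dagger,r_a']\big),
$$

so $|s\rangle\langle s|\,x\in\mathfrak L$. Together with Step 3, this proves the statement in Sec. V B.
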